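\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\def\bx{\mathrm{box}}
\def\depth{\mathrm{depth}}
\def\opt{\mathrm{depth}^*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Covering One Point with Many Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Take $m$ axis-parallel boxes in $\RR^d$, each spanned by a different
  pair of points from a set of $n$ points, and put $L=\log_2(n^2/m)$.
  Chazelle et al.\ proved in 1994 that some point lies in
  $\Omega(m^2/(n^2L^{2d-2}))$ of the boxes. In the plane we improve
  this to $\Omega(m^2/(n^2L))$, which matches a construction of
  Smorodinsky and Sharir. For $d\ge3$ we reduce the exponent of $L$
  from $2d-2$ to $\lfloor 3d/2\rfloor-1$. We also show that the
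  resulting bound $\Omega(m^2/(n^2L^3))$ in $\RR^3$ is optimal up to a
  factor $O(\log^3 L)$.

  \medskip
  \noindent\textbf{Keywords:} second selection lemma, axis-parallel
  box, piercing, divide and conquer, digital net.
\end{abstract}

\section{Introduction}

Two points $p,q\in\RR^d$ span a \emph{box}, written $\bx(p,q)$: the
smallest closed axis-parallel box that contains both. A graph $G$ on a
finite point set thus defines one box per edge. We study how much
these boxes are forced to overlap, from two sides.
\begin{itemize}
\item Given a graph $G$, select a point that lies in many of its
  boxes. That is, bound from below
  \[
  \depth(G)~=~\max_{w\in\RR^d}\,
  \big|\{pq\in E(G)\mid w\in\bx(p,q)\}\big|.
  \]
\item Given $n$ and $m$, place points and edges so that no such point
  exists. That is, bound from above
  \[
  \opt_d(n,m)~=~\min\big\{\depth(G)\mid
  \text{$G$ has $n$ vertices in $\RR^d$ and $m$ edges}\big\}.
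  \]
\end{itemize}
A lower bound on $\opt_d(n,m)$ is called a \emph{second selection
lemma} for boxes. Throughout we write $L=\log_2(n^2/m)$.

On the line the answer is $\Theta(m^2/n^2)$ for $m\ge n$, a fact used
by Aronov et al.~\cite{ACEGSW} in their bound on halving planes.
Chazelle et al.~\cite{CEGHSS}, motivated by sparse Delaunay
triangulations, proved $\opt_d(n,m)=\Omega(m^2/(n^2L^{2d-2}))$.
Smorodinsky and Sharir~\cite{SS} later removed the logarithmic factors
from the corresponding bounds for spheres. They also showed that this
cannot be done for boxes, by constructing planar graphs of boxes with
depth $O(m^2/(n^2L))$. This left a gap between $L$ and $L^2$ in the
plane. Ashok et al.~\cite{AGR} proved the planar lower bound
$\Omega(m^3/n^4)$, which is of use only when $m$ is close to $n^2$. We
know of no other improvement, in any dimension.

The planar problem is easy when the points are evenly spread. Then all
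but $O(knL)$ of the edges span a box with at least $k$ input points,
and averaging over the input points gives the right bound. In general
this fails. If two decreasing staircases of $n/2$ points face each
other, then $n^2/4$ boxes contain no input point other than their
corners. The proof in~\cite{CEGHSS} therefore halves the point set
recursively, keeps one level of the recursion, and looks for a point
on the cutting lines of that level. Discarding the other levels costs
a factor $L$ in the number of edges, and hence $L^2$ in the depth.

Our starting point is the method by which de Berg, Cabello, Cheong,
Eppstein and Knauer~\cite{BCCEK} find a smallest box containing $k$
points, itself related to work of Aronov, Ezra and Sharir~\cite{AES}.
They also halve recursively. Their key observation is that, once a box
is required to cross the cutting line, each point has to be examined
together with only $O(k)$ others, which are found in thin regions
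anchored at that point. We use such $k$-point regions to limit the
number of edges that we give up at each level. The new ingredient is
that the regions are handed on from one level to the next, so that all
levels contribute to the same selected point.

\paragraph*{Our results.}
The dimension $d$ is fixed, and hidden constants may depend on it.
\begin{enumerate}[(a)]
\item We settle the planar problem. For $n\le m\le\binom n2$,
  \[
  \opt_2(n,m)~=~\Theta\Big(\frac mn+\frac{m^2}{n^2L}\Big).
  \]
  Each point carries two horizontal segments that are covered by many
  boxes. At each level the endpoints of an edge may exchange segments,
  and the total coverage grows in proportion to the number of edges
  of that level. See Section~\ref{sec:plane}.
\item For every $d\ge2$ we prove
  $\opt_d(n,m)=\Omega\big(m^2/(n^2L^{\lfloor 3d/2\rfloor-1})\big)$,
  which improves on~\cite{CEGHSS} for all $d\ge3$. Of any two points,
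  one is the larger in at least half of the coordinates. Because of
  this, only $\lfloor d/2\rfloor$ coordinates of the selected point
  have to lie on cutting hyperplanes. See Section~\ref{sec:high}.
\item For $m\ge nL^8$ we prove
  $\opt_3(n,m)=O\big(m^2\log^3(2L)/(n^2L^3)\big)$. Together with~(b),
  this determines the exponent of $L$ in three dimensions. It is $3$,
  and not the value $d-1=2$ suggested by evenly spread sets. The
  construction is a random variant of a digital net~\cite{N}. See
  Section~\ref{sec:three}.
\end{enumerate}
For $d\ge4$ we do not determine the exponent.

\paragraph*{Notation and conventions.}
The vertex set is always called $P$, and no two of its points agree in
any coordinate. Since $m\le n^2/2$, we have $L\ge1$. A vertex lies in
the boxes of all its edges, so $\depth(G)\ge 2m/n$. Using open boxes
would change the depth by a factor of at most $2^d$, because every box
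containing $w$ has one of the points $w+\varepsilon(\pm1,\dots,\pm1)$
in its interior for small $\varepsilon>0$.

An edge $pq$ is \emph{increasing} if $p$ is smaller than $q$ in every
coordinate, and we then write $p$ first. After reflecting some axes we
may assume that at least $m/2^{d-1}$ edges are increasing.

A \emph{halving tree} of height $h$ for an axis starts with a slab of
level $0$ that is orthogonal to the axis and contains $P$. Each slab
of level $\ell<h$ is cut into two slabs of level $\ell+1$ by a
hyperplane that avoids $P$ and divides the points of the slab as
evenly as possible. A pair of points is \emph{cut at level $\ell$} if
it lies in a slab of level $\ell$ and is separated by the cut of that
slab. A slab of level $h$ has at most $\lceil n/2^h\rceil$ points, so
fewer than $n^2/2^{h+1}$ pairs are never cut.

\section{Selecting a point in the plane}
\label{sec:plane}

We begin with a counting lemma that turns increases of a potential
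into a bound on the number of edges.

\begin{lemma}
  \label{lem:ranks}
  Suppose that each vertex $v$ of a graph $H$ numbers its edges
  $1,2,\dots$, and let $r_v(e)$ be the number it gives to $e$. Let
  $\iota(v)\ge0$ be reals with $\iota(u)+\iota(v)\ge r_u(e)+r_v(e)$
  for every edge $e=uv$. Then $H$ has at most $\sum_v\iota(v)$ edges.
\end{lemma}
\begin{proof}
  Every edge $e$ has an endpoint $v$ with $r_v(e)\le\iota(v)$. A fixed
  vertex $v$ plays this role for at most $\iota(v)$ edges.
\end{proof}

Fix a graph $G$ on $P\subset\RR^2$, an integer $k\ge1$, and a halving
tree of height $h$ for the $x$-axis. Let $E_\ell$ be the set of
increasing edges that are cut at level $\ell$ and whose box contains
at most $k$ points of $P$.

Let $p\in P$, and let $[x^-,x^+]\times\RR$ be its slab of level
$\ell$. An \emph{upper marker} of $p$ at level $\ell$ is a pair
$(u,s)$, with $u\ge p_y$ and $s\ge0$, such that
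\begin{enumerate}[(i)]
\item the region $[p_x,x^+]\times[p_y,u]$ contains at most $k$ points
  of $P$, and
\item the segment $[p_x,x^+]\times\{u\}$ is contained in the boxes of
  at least $s$ edges of $E_0\cup\dots\cup E_{\ell-1}$.
\end{enumerate}
A \emph{lower marker} $(v,t)$, with $v\le p_y$, is defined in the same
way from the region $[x^-,p_x]\times[v,p_y]$ and the segment
$[x^-,p_x]\times\{v\}$. We call $s$ and $t$ the \emph{scores}. No
score exceeds $\depth(G)$. Since slabs shrink, a marker at level
$\ell$ is also a marker at level $\ell+1$.

\begin{lemma}
  \label{lem:level}
  Let $\ell<h$, and suppose that each $p\in P$ has an upper marker
  $(u_p,s_p)$ and a lower marker $(v_p,t_p)$ at level $\ell$. Then we
  can choose markers at level $\ell+1$ so that the sum of all $2n$
  scores grows by at least $k(|E_\ell|-4kn)$.
\end{lemma}
\begin{proof}
  Let $U$ be the set of edges $pq\in E_\ell$ with $u_p\le q_y$ and
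  $v_q\ge p_y$. If $pq\in E_\ell$ and $u_p>q_y$, then $q$ lies in the
  region of the upper marker of $p$. By~(i), this happens for at most
  $k$ edges per point $p$. The same holds for lower markers, so
  $|U|\ge|E_\ell|-2kn$.

  For each $p$, mark the $k$ edges $pq\in U$ with largest $q_y$. For
  each $q$, mark the $k$ edges $pq\in U$ with smallest $p_y$. If there
  are fewer than $k$ such edges, mark all of them. The set $U'$ of
  unmarked edges satisfies $|U'|\ge|E_\ell|-4kn$. For $e=pq\in U'$ put
  \[
  \alpha(e)=\big|\{p'q\in U'\mid p'_x\le p_x\}\big|,\qquad
  \beta(e)=\big|\{pq'\in U'\mid q'_x\ge q_x\}\big|.
  \]

  We claim that $(v_q,\,t_q+k\alpha(e))$ is an upper marker of $p$ at
  level $\ell+1$. Let $x=\xi$ be the line that cuts $e$. It is the
  right boundary of the slab of $p$ at level $\ell+1$. As
  $p_y\le v_q\le q_y$, the region $[p_x,\xi]\times[p_y,v_q]$ lies in
  $\bx(p,q)$, which gives~(i).

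  For~(ii), the segment $S=[p_x,\xi]\times\{v_q\}$ is part of the
  segment of the lower marker of $q$. It therefore lies in at least
  $t_q$ boxes from earlier levels. Now take one of the $\alpha(e)$
  edges $p'q\in U'$ with $p'_x\le p_x$. Because it is unmarked, there
  are $k$ edges $p'q'\in U$ with $q'_y>q_y$. Each of them is cut by
  the line $x=\xi$, and $p'q\in U$ gives $p'_y\le v_q$. Thus
  \[
  p'_x\le p_x<\xi<q'_x
  \qquad\text{and}\qquad
  p'_y\le v_q\le q_y<q'_y,
  \]
  so that $S\subseteq\bx(p',q')$. These are $k\alpha(e)$ distinct
  edges of $E_\ell$, and the claim follows. Rotating the plane by
  $180^\circ$ shows that $(u_p,\,s_p+k\beta(e))$ is a lower marker of
  $q$ at level $\ell+1$.

  Let each point take, for each of the two types, a marker of highest
  score among its old marker and those offered by edges of $U'$.
  Denote the new scores by $s'_p\ge s_p$ and $t'_p\ge t_p$. For
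  $e=pq\in U'$ we have $s'_p\ge t_q+k\alpha(e)$ and
  $t'_q\ge s_p+k\beta(e)$. Adding these inequalities gives
  \[
  \frac{s'_p-s_p}{k}+\frac{t'_q-t_q}{k}~\ge~\beta(e)+\alpha(e).
  \]
  View $U'$ as a bipartite graph on two copies of $P$. Then $\beta$
  numbers the edges at each first endpoint, and $\alpha$ numbers the
  edges at each second endpoint. By Lemma~\ref{lem:ranks}, the scores
  have grown by at least $k|U'|$ in total.
\end{proof}

\begin{theorem}
  \label{thm:plane}
  Every graph with $n$ vertices in the plane and $m\ge1$ edges has
  depth $\Omega(m^2/(n^2L))$. For $n\le m\le\binom n2$ we have
  $\opt_2(n,m)=\Theta(m/n+m^2/(n^2L))$.
\end{theorem}
\begin{proof}
  Let $D$ be the depth and take $h=\lceil L\rceil+1$. If $m<32nh$,
  then $D\ge2m/n$ already gives the lower bound. Otherwise put
  $k=\lfloor m/(32nh)\rfloor\ge m/(64nh)$.

  At level $0$, the pair $(p_y,0)$ is both an upper and a lower marker
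  of $p$. Apply Lemma~\ref{lem:level} for $\ell=0,\dots,h-1$. The
  final scores sum to at most $2nD$, so
  $\sum_\ell|E_\ell|\le 2nD/k+4knh$. At least $m/2$ edges are
  increasing, and fewer than $m/4$ are never cut. At most $nD/k$ boxes
  contain more than $k$ points of $P$, since each point of $P$ is in
  at most $D$ boxes. Hence
  \[
  \frac m4~\le~\frac{3nD}{k}+4knh~\le~\frac{3nD}k+\frac m8 ,
  \]
  and $D\ge km/(24n)\ge m^2/(1536\,n^2h)$.

  The upper bound is essentially that of~\cite{SS}; we include a short
  proof for the whole range of $m$. Deleting edges and adding isolated
  points does not increase the depth. Let $N=2^a$ with $n/2<N\le n$.
  If $m>N^2/4$, the trivial bound $m$ suffices. Otherwise use the van
  der Corput set of $N$ points in $[0,1)^2$, in which every half-open
  dyadic rectangle of area $2^c/N$, $0\le c\le a$, has exactly $2^c$
  points~\cite{N}. Let $1\le c\le a$ and $1\le t\le a-c+1$. For
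  $\ell=0,\dots,t-1$, tile the square with dyadic rectangles of width
  $2^{-\ell}$ and area $2^c/N$. In every tile, join each point of the
  left half to each point of the right half. This gives $tN2^c/4$
  distinct edges and depth at most $t4^{c-1}$.

  If $m\le aN/2$, take $c=1$ and $t=\lceil2m/N\rceil$, for a depth of
  $O(m/n)$. If not, take the smallest $c$ for which $t=a-c+1$ gives at
  least $m$ edges. Then $c\ge2$, and minimality gives $2^c<8m/(tN)$.
  The depth is therefore below $16m^2/(tN^2)$, and
  $t\ge\max\{1,L-4\}$.
\end{proof}

\begin{corollary}
  \label{cor:pierce}
  For every set of $n$ points in the plane and every $N\ge2$, there
  are $N$ points that pierce all but $O(n^2(\log N)/N)$ of the
  $\binom n2$ spanned boxes.
\end{corollary}
\begin{proof}
  Repeatedly select a point in the largest number of unpierced boxes.
  While their number lies between $n^2/2^{j+1}$ and $n^2/2^j$,
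  Theorem~\ref{thm:plane} shows that each step pierces
  $\Omega(n^2/(j4^j))$ of them. So this phase has $O(j2^j)$ steps, and
  after $O(J2^J)$ steps at most $n^2/2^J$ boxes remain.
\end{proof}

\section{Selecting a point in higher dimensions}
\label{sec:high}

Now let $P\subset\RR^d$. Fix an integer $k\ge1$ and a halving tree of
height $h$ for each axis. A \emph{cell} $C$ is given by one slab of
level less than $h$ from each tree. Its \emph{center} $c$ is the
common point of the $d$ cuts of these slabs. Let $C^-$ be the set of
points of $P$ in the cell that are smaller than $c$ in every
coordinate, and let $C^+$ be the set of those that are larger in every
coordinate. If an increasing edge $pq$ is cut in all $d$ trees, then
$p\in C^-$ and $q\in C^+$ for exactly one cell $C$. The first lemma
says that we can afford to ignore $2k$ points on each side of every
cell.

\begin{lemma}
  \label{lem:near}
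  We have
  $\sum_C\min\{|C^-|,2k\}\cdot\min\{|C^+|,2k\}\le4knh^{d-1}$.
\end{lemma}
\begin{proof}
  Fix the slabs of the first $d-1$ trees, and sort the $n_0$ points in
  their intersection by the last coordinate. For a cell $C$ that uses
  these slabs, take the $2k$ points of the cell nearest to its last
  cut on either side, or all points of a side that has fewer. The
  number of pairs with one chosen point on each side is at least the
  term of $C$. The two points of such a pair are fewer than $4k$
  positions apart in the sorted list, and the pair determines $C$. So
  these cells contribute at most $4kn_0$. Each point is counted in
  $h^{d-1}$ of the numbers $n_0$.
\end{proof}

We define a multiset $W$ of candidates. Choose a point $p\in P$, a set
$S$ of $\lfloor d/2\rfloor$ axes, and a level $\ell_j<h$ for each
$j\in S$. For every $j\in S$, move the coordinate $p_j$ to the cut of
the slab of level $\ell_j$ that contains $p$ in the $j$th tree. Each
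choice gives one member of $W$, so
$|W|\le2^dnh^{\lfloor d/2\rfloor}$.

\begin{lemma}
  \label{lem:beat}
  Let $C$ be a cell with center $c$. For all but at most $2k$ points
  $p\in C^-$, the box $\bx(p,c)$ contains at least $k$ members of $W$.
  The same holds for $C^+$.
\end{lemma}
\begin{proof}
  For distinct $p,p'\in C^-$, say that $p'$ \emph{beats} $p$ if
  $p'_j>p_j$ for at least $\lceil d/2\rceil$ axes $j$. In this case
  choose a set $S$ of $\lfloor d/2\rfloor$ axes that includes all the
  remaining ones. Replacing $p'_j$ by $c_j$ for $j\in S$ gives a
  member of $W$ in $\bx(p,c)$, and different points $p'$ give
  different members.

  Of any two points, at least one beats the other. Thus, if $t$ points
  are each beaten by fewer than $k$ points, then
  $\binom t2\le t(k-1)$, and so $t<2k$. The case of $C^+$ is
  symmetric.
\end{proof}

\begin{theorem}
  \label{thm:high}
  For every $d\ge2$ we have
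  $\opt_d(n,m)=\Omega\big(m^2/(n^2L^{\lfloor3d/2\rfloor-1})\big)$.
\end{theorem}
\begin{proof}
  Take $h=\lceil L\rceil+2d$ and
  $k=\lfloor m/(2^{d+3}nh^{d-1})\rfloor$. If $k=0$, the bound $2m/n$
  suffices, so assume $k\ge1$. At least $m/2^{d-1}$ edges are
  increasing. At most $dn^2/2^{h+1}\le m/2^{d+1}$ edges remain uncut
  in some tree.

  Let $pq$ be an increasing edge that is cut in all trees, and let $C$
  be its cell. Its box contains $\bx(p,c)$ and $\bx(c,q)$. It
  therefore contains $k$ members of $W$, unless both $p$ and $q$ are
  exceptions in Lemma~\ref{lem:beat}. By Lemma~\ref{lem:near}, the
  latter happens for at most $4knh^{d-1}\le m/2^{d+1}$ edges. So at
  least $m/2^d$ boxes contain $k$ members of $W$, and some member lies
  in at least
  \[
  \frac{km}{2^d|W|}~=~
  \Omega\Big(\frac{m^2}{n^2h^{d-1+\lfloor d/2\rfloor}}\Big)
  \]
  boxes.
\end{proof}

\section{Keeping the depth small in three dimensions}
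\label{sec:three}

We now show that the exponent in Theorem~\ref{thm:high} is right for
$d=3$. The edges of our graph come in $\Theta(K^2)$ shapes, for a
parameter $K$. For each shape, the vertices are partitioned into small
groups, and each group consists of two facing staircases. An arbitrary
point of space can lie between the staircases of a group only if its
digits satisfy a linear equation. We will see that this happens for
only $O(K)$ shapes.

Let $K$ be a large even integer, let $b$ be a prime with
$K^6<b\le2K^6$, and let $\FF=\{0,\dots,b-1\}$ be the field with $b$
elements. For even $i$ with $0\le i\le K-2$, define
$\lambda_i\colon\FF^2\to\FF$ by $\lambda_i(v)=v_2-iv_1$. Any two of
these functionals are linearly independent.

\subsection{A triangular recurrence}

Fix nonzero \emph{coefficients} $t_{i,j}\in\FF$ for $0\le i<K$ and
$1\le j\le K-i$, with $t_{i,j}=-1$ whenever $i$ is even. We use them
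to define three sequences of functionals on $\FF^K$, much as triples
of flags are described by triangular arrays in~\cite{FG}. Two of the
sequences are the coordinates, read forwards and backwards.

For the third, let $g_{0,1},\dots,g_{0,K}$ be the standard basis of
$\FF^K$ and put
\[
g_{i+1,j}~=~g_{i,j}-\frac{t_{i,j}}{t_{i,j+1}}\,g_{i,j+1}
\qquad(1\le j\le K-i-1).
\]
By induction, $g_{i,j}$ is supported on the positions $j,\dots,j+i$,
and its entry at position $j$ is $1$. So for fixed $i$ these vectors
are independent, and we can choose a linear functional
$\varphi_{i+1}$ with $\varphi_{i+1}(g_{i,j})=t_{i,j}$ for all $j$.

\begin{lemma}
  \label{lem:kernel}
  Let $0\le i\le K$. The vectors supported on the positions
  $j,\dots,j'$ on which $\varphi_1,\dots,\varphi_i$ vanish form the
  span of $g_{i,j},\dots,g_{i,j'-i}$. This span is $\{0\}$ if
  $j'-i<j$.
\end{lemma}
\begin{proof}
  The case $i=0$ is clear. If the span for $i$ is nonzero, then
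  $\varphi_{i+1}$ does not vanish on it, so its kernel there has
  codimension one. This kernel contains the independent vectors
  $g_{i+1,j},\dots,g_{i+1,j'-i-1}$, which therefore span it.
\end{proof}

We will work with vectors $f=(f_1,\dots,f_K)\in(\FF^2)^K$ and apply
$\varphi_i$ to the two components separately, so that
$\varphi_i(f)\in\FF^2$. For $g\in\FF^K$ and $v\in\FF^2$, we write $gv$
for the vector with entries $g_av$.

A \emph{word} is a triple $X,Y,Z\in(\FF^2)^K$. Given a word, we say
that $f$ \emph{fits} $(i,j,j')$ if
\[
\varphi_a(f)=X_a\ \ (a\le i),\qquad
f_a=Y_a\ \ (a\le j),\qquad
f_a=Z_a\ \ (a\ge j').
\]
Let $0\le i<K$ and $0\le j\le K-i$. Fitting $(i,j,j+i+1)$ is a square
linear system, and it is nonsingular by Lemma~\ref{lem:kernel}. Call
its solution $f^{i,j}$. For $j\ge1$ define the \emph{error}
\[
\sigma_{i,j}~=~Y_j-f^{i,j-1}_j~\in~\FF^2 .
\]

\begin{lemma}
  \label{lem:errors}
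  The errors of every word have the following properties.
  \begin{enumerate}[(i)]
  \item We have $f^{i,j}-f^{i,j-1}=g_{i,j}\sigma_{i,j}$.
  \item Let $\lambda\colon\FF^2\to\FF$ be linear. If some $f$
    satisfies the equations for fitting $(i,j,j+i)$ after $\lambda$
    is applied to both sides, then $\lambda(\sigma_{i,j})=0$.
  \item For $i\ge1$ and $2\le j\le K-i$ we have
    \begin{equation}
      \label{eq:rec}
      \sigma_{i,j}~=~\sigma_{i-1,j}+\kappa_{i,j}\,\sigma_{i,j-1},
      \qquad\text{where }\kappa_{i,j}=t_{i-1,j-1}/t_{i-1,j}.
    \end{equation}
  \end{enumerate}
\end{lemma}
\begin{proof}
  The difference in~(i) is supported on $j,\dots,j+i$, is annihilated
  by $\varphi_1,\dots,\varphi_i$, and has entry $\sigma_{i,j}$ at
  position $j$. So~(i) follows from Lemma~\ref{lem:kernel}.

  In~(ii), the scalar vectors $\lambda(f)$ and $\lambda(f^{i,j-1})$
  solve the same nonsingular system. They are therefore equal, and
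  $\lambda(f_j)=\lambda(Y_j)$ gives the claim.

  For~(iii), the argument for~(i) also gives
  $f^{i-1,j}-f^{i,j-1}=g_{i-1,j}\sigma_{i,j}$. Applying $\varphi_i$,
  we get
  \[
  \varphi_i(f^{i-1,j})-X_i~=~t_{i-1,j}\,\sigma_{i,j}.
  \]
  Subtract the same identity for $j-1$. By~(i), the left side becomes
  $t_{i-1,j}\sigma_{i-1,j}$, and dividing by $t_{i-1,j}$
  gives~\eqref{eq:rec}.
\end{proof}

\subsection{Choosing the coefficients at random}

Consider any array $(\sigma_{i,j})$ that satisfies~\eqref{eq:rec}. We
call $i$ the row and $j$ the column. A position $(i,j)$ with $i\ge2$
even and $j\ge2$ is a \emph{start} if
$\lambda(\sigma_{i,j-1})\ne0$ and $\lambda(\sigma_{i,j})=0$ for at
least one $\lambda\in\{\lambda_0,\lambda_2,\dots,\lambda_{K-2}\}$.

\begin{lemma}
  \label{lem:starts}
  The coefficients can be chosen so that every array
  satisfying~\eqref{eq:rec} has fewer than $16K$ starts.
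\end{lemma}
\begin{proof}
  Choose the $t_{i,j}$ with odd $i$ independently and uniformly from
  $\FF\setminus\{0\}$. Then the $\kappa_{i,j}$ with even $i$ are also
  independent and uniform in $\FF\setminus\{0\}$, and the others equal
  $1$. An array is determined by the coefficients together with its
  row $0$ and column $1$. There are fewer than $b^{4K}$ choices for
  this row and column. Fix one of them, and reveal the $\kappa_{i,j}$
  row by row, from left to right.

  When $\kappa_{i,j}$ is revealed, $\sigma_{i-1,j}$ and
  $\sigma_{i,j-1}$ are already known. For each $\lambda$ with
  $\lambda(\sigma_{i,j-1})\ne0$, at most one value of $\kappa_{i,j}$
  gives $\lambda(\sigma_{i,j})=0$. So $(i,j)$ becomes a start with
  conditional probability at most $K/(b-1)$. There are at most $K^2$
  positions, and $b-1\ge K^6$. The probability of $16K$ or more starts
  is thus at most
  \[
  \big(K^3/(b-1)\big)^{16K}~\le~(b-1)^{-8K}~<~b^{-4K}.
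  \]
  A union bound over the choices of row $0$ and column $1$ finishes
  the proof.
\end{proof}

From now on we fix such coefficients.

\begin{lemma}
  \label{lem:few}
  For every word, at most $50K$ positions $(r,c)$, with $r\ge2$ even
  and $3\le c<K-r$, satisfy one of the following conditions:
  \begin{enumerate}[(A)]
  \item $\sigma_{r,c}\ne0$ and $\lambda_{r-2}(\sigma_{r,c})=0$;
  \item $\sigma_{r,c}=0$ and $\sigma_{r,c+1}\ne0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $r'<r$ be consecutive rows that satisfy~(A) in column $c$, and
  put $\lambda=\lambda_{r-2}$. The nonzero vector $\sigma_{r',c}$ is
  annihilated by $\lambda_{r'-2}$, and hence not by $\lambda$. So
  there is a row $a$ with $r'<a\le r$ such that
  $\lambda(\sigma_{a-1,c})\ne0$, while $\lambda$ annihilates
  $\sigma_{a,c},\dots,\sigma_{r,c}$. Equation~\eqref{eq:rec} at
  $(a,c)$ gives $\lambda(\sigma_{a,c-1})\ne0$. If $a$ is even, then
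  $(a,c)$ is a start.

  If $a$ is odd, then $a+1\le r$. Equation~\eqref{eq:rec} at $(a+1,c)$
  gives $\lambda(\sigma_{a+1,c-1})=0$, and the same equation at
  $(a+1,c-1)$ then gives $\lambda(\sigma_{a+1,c-2})\ne0$. So
  $(a+1,c-1)$ is a start. In both cases we charge $(r,c)$ to a start
  in column $c$ or $c-1$ whose row lies in $(r',r]$. Each start is
  charged at most twice, and at most one position per column is left
  uncharged. Thus~(A) holds at most $33K$ times.

  Next, let $c'<c$ be consecutive columns that satisfy~(B) in row $r$.
  Then $\sigma_{r,a-1}\ne0=\sigma_{r,a}$ for some $a$ with
  $c'<a\le c$. At least one of $\lambda_0,\lambda_2$ is nonzero on
  $\sigma_{r,a-1}$, so $(r,a)$ is a start. Thus~(B) holds at most
  $17K$ times.
\end{proof}

\subsection{The construction}

\begin{lemma}
  \label{lem:graph}
  There is a graph in $\RR^3$ with $n_K=b^{2K}$ vertices,
  $\Theta(n_KbK^2)$ edges, and depth $O(Kb^2)$.
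\end{lemma}
\begin{proof}
  We identify words with integer points of $[0,b^{2K})^3$. Each
  coordinate has $2K$ digits in base $b$, which we list starting with
  the most significant one.
  \begin{itemize}
  \item The digits of $y$ are $Y_1,Y_2,\dots,Y_K$, each giving two
    digits, first component first.
  \item The digits of $z$ are $Z_K,Z_{K-1},\dots,Z_1$, in the same
    way.
  \item The digits of $x$ form one block for each $i=0,2,\dots,K-2$,
    namely
    \[
    \lambda_i(X_{i+1}),\quad\lambda_i(X_{i+2}),\quad
    (X_{i+1})_1,\quad(X_{i+2})_1 .
    \]
  \end{itemize}
  This is a bijection. For each $f\in(\FF^2)^K$ we take as a vertex
  the point with $X_i=\varphi_i(f)$ and $Y=Z=f$. By
  Lemma~\ref{lem:kernel}, each single coordinate determines $f$, so no
  two vertices share a coordinate.

  A \emph{shape} is a pair $(i,j)$ with $i\ge0$ even and
  $4\le j\le K-i-2$. There are $\Theta(K^2)$ shapes. For a given
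  shape, the \emph{prefix} of an integer point consists of the first
  $2i+2$ digits of $x$, the first $2j-2$ digits of $y$, and the first
  $2(K-i-j)$ digits of $z$. Its \emph{leading digits} are the next
  digit $\xi=(X_{i+1})_1$ of $x$ and the next digit $\eta=(Y_j)_1$ of
  $y$.

  By Lemma~\ref{lem:kernel}, two vertices have the same prefix exactly
  when they differ by $g_{i,j}v$ for some $v$ with $\lambda_i(v)=0$,
  that is, with $v=(s,is)$ for some $s\in\FF$. So the vertices fall
  into \emph{groups} of $b$ vertices with a common prefix. Adding
  $g_{i,j}v$ changes $\xi$ by $t_{i,j}s=-s$ and $\eta$ by $s$.
  Therefore $\gamma=(\xi+\eta)\bmod b$ is constant on a group. The
  group has $\gamma+1$ \emph{lower} vertices, for which
  $\xi+\eta=\gamma$ as integers, and $b-1-\gamma$ \emph{upper}
  vertices, for which $\xi+\eta=\gamma+b$. Both leading digits are at
  most $\gamma$ for a lower vertex and larger than $\gamma$ for an
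  upper vertex. In every group of every shape, we join each lower
  vertex to each upper vertex.

  An edge determines its shape, through the first digits of $x$ and of
  $y$ in which its endpoints differ. For a fixed shape, $\gamma$ is a
  linear function of $f$. It takes the value $-1$ at
  $g_{i,j+1}(1,0)$, so it is nonzero and takes all values equally
  often. A group thus has $(b^2-1)/6$ edges on average, and the graph
  has $\Theta(n_KbK^2)$ edges.

  It remains to bound the depth. Let $w$ be a point in some box. All
  boxes have integer corners, so we may round $w$ down and regard it
  as a word. Suppose that $w$ lies in more than $b$ boxes of shape
  $(i,j)$. A box contains only points with the prefix of its
  endpoints, so all these boxes come from the one group that has the
  prefix of $w$. Put $(r,c)=(i+2,j-1)$. After $\lambda_i$ is applied,
  any vertex of this group satisfies the equations for fitting
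  $(r,c,c+r)$. By Lemma~\ref{lem:errors}(ii),
  $\lambda_{r-2}(\sigma_{r,c})=0$.

  We claim that $\sigma_{r,c}$ and $\sigma_{r,c+1}$ are not both zero.
  Otherwise Lemma~\ref{lem:errors}(i) gives
  $f^{r,c-1}=f^{r,c}=f^{r,c+1}$, and this vertex $f$ fits
  $(i+2,j,j+i+1)$. It then has the same prefix and the same leading
  digits as $w$. Suppose that $f$ is a lower vertex. If the box of an
  edge of the group contains $w$, then the leading digits of its lower
  endpoint are at most those of $f$. They also have the same sum
  $\gamma$, so this endpoint is $f$. The case of an upper vertex is
  symmetric. Hence $w$ lies in at most $b$ boxes of the group, a
  contradiction.

  So $(r,c)$ satisfies (A) or (B) of Lemma~\ref{lem:few}. It follows
  that at most $50K$ shapes have more than $b$ boxes containing $w$,
  and each of them has at most $b^2/4$. The depth is at most
  $50Kb^2/4+K^2b=O(Kb^2)$.
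\end{proof}

\begin{theorem}
  \label{thm:three}
  For $nL^8\le m\le\binom n2$ we have
  \[
  \Omega\Big(\frac{m^2}{n^2L^3}\Big)~\le~\opt_3(n,m)~\le~
  O\Big(\frac{m^2\log^3(2L)}{n^2L^3}\Big).
  \]
\end{theorem}
\begin{proof}
  The lower bound is Theorem~\ref{thm:high}. If $L$ is bounded by a
  constant, the trivial upper bound $m$ suffices, so assume that $L$
  is large. Let $K$ be the largest even integer with
  $(2K^6)^{2K}\le n^2/m$. Then $K=\Theta(L/\log L)$ and
  $n_K\le n^2/m$. The graph of Lemma~\ref{lem:graph} has $\Delta n_K$
  edges, where $\Delta=\Theta(bK^2)=\Theta(K^8)$, and its depth is
  $O(\Delta^2/K^3)$. Since $L$ is large, $4\le\Delta\le L^8\le m/n$.

  Put $t=\lceil2m/(n\Delta)\rceil\le4m/(n\Delta)$. Replace each vertex
  by $t$ points very close to it, and each edge by the $t^2$ pairs
  between its two clusters. If some new boxes share a point, then the
  corresponding old boxes intersect pairwise, and pairwise
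  intersecting boxes share a point. So the depth grows by a factor of
  at most $t^2$.

  The new graph has $tn_K\le4n/\Delta\le n$ vertices. Place
  $\lfloor n/(tn_K)\rfloor$ copies of it far apart along the diagonal.
  Together they have between $n/2$ and $n$ vertices, and at least
  $(n/2)t\Delta\ge m$ edges. Their depth is
  $O(t^2\Delta^2/K^3)=O(m^2/(n^2K^3))$. Finally, add isolated points
  and delete edges to obtain exactly $n$ and $m$.
\end{proof}

\section{Conclusions}

The second selection lemma for boxes loses exactly one logarithmic
factor in the plane, and three in $\RR^3$ up to factors of lower
order. The remaining factor $\log^3L$ in Theorem~\ref{thm:three} comes
from the size of the field, since each digit costs $\Theta(\log K)$
bits. A version of Lemma~\ref{lem:graph} over a smaller alphabet would
reduce it.

Our construction does not extend directly to $d\ge4$. To make the
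groups look like staircases we prescribe one coefficient per shape.
In dimension $d$ there are $\Theta(K^{d-1})$ shapes, whereas $d$
sequences of functionals on $\FF^K$ have only $O(K^2)$ parameters.

We leave three questions open.
\begin{itemize}
\item Is the exponent $\lfloor3d/2\rfloor-1$ of
  Theorem~\ref{thm:high} optimal for every $d\ge4$? It is optimal for
  $d=3$, but not for $d=2$.
\item Is $\opt_3(n,m)=\Theta(m^2/(n^2L^3))$ in the range of
  Theorem~\ref{thm:three}?
\item Can the $N$ points of Corollary~\ref{cor:pierce} be computed in
  time near-linear in $n+N$?
\end{itemize}

\end{document}
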